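# Insufficiently Myopic Adversaries are Neither Blind nor Omniscient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice sends $n$ bits to Bob. A jammer, James, sees them through a binary symmetric channel with parameter $q$ and then flips at most $pn$ of them. Dey, Jaggi and Langberg proved that the capacity is $1-H(p)$ if $q>p$, and that for $q<p$ deterministic codes do no better than against an omniscient jammer. They asked whether private randomness at the encoder helps when $q<p$.

We show that it does, for every $q\in(0,1/2)$. The threshold $p^*(q)$ at which the capacity of stochastic codes vanishes satisfies
$$\max\{q,\tfrac14\}<p^*(q)\le \frac14+\frac{q^2}{2(q^2+(1-q)^2)},$$
whereas the deterministic threshold is $\max\{q,1/4\}$. As $q\to0$ we obtain $p^*(q)=1/4+q^{2+o(1)}$. Stochastic codes also exceed the Gilbert–Varshamov rate for all $q>0$ and $0<p<1/4$. On the other hand, for $q<p$ their capacity stays bounded away from $1-H(p)$, so the jump at $q=p$ persists.

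## I. Introduction

A sender Alice communicates with a receiver Bob over a binary channel on which a jammer, James, may flip a fraction $p$ of the bits. If James is blind to the transmission, the capacity is $1-H(p)$. If he is omniscient, it is the best rate $R_2(2p)$ of a binary code of relative distance $2p$. This rate is unknown for $p<1/4$ and is zero for $p\ge1/4$. A *myopic* James, introduced by Sarwate [2], lies between the two. In the channel $C(q,p)$ he sees the transmission through a $BSC(q)$.

Dey, Jaggi and Langberg [1] found a dichotomy for this channel. For $q>p$ the capacity is $1-H(p)$. For $q<p$, James can run Bob's decoder on his own observation. With a deterministic encoder this reveals the transmitted word, and the capacity falls to $R_2(2p)$. With a *stochastic* encoder, whose randomness is shared with nobody, it reveals only the message. Whether such encoders can beat $R_2(2p)$ was left open in [1].

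We answer this question affirmatively and bound the possible gain. Alice adds structured noise to her codeword. James learns the codeword but not the noise. To confuse Bob he must then spend flips even on positions where the true and the competing codeword agree.

The closest earlier result concerns erasures. Dey, Jaggi, Langberg, Sarwate and Wang [3] beat the Gilbert–Varshamov (GV) bound against an insufficiently myopic erasing jammer by adding low-weight correlated noise; see also [4]. We borrow that idea. A flipping jammer poses an extra difficulty, since he can add structured noise of his own. Encoder noise has also been used for authentication against myopic adversaries [9], [10], where Bob may reject a tampered transmission. Here he must decode it.

On the converse side, Budkuley et al. [5] proved that a myopic form of symmetrizability forces zero capacity. For a uniform input to $C(q,p)$, memoryless symmetrization with a competing codeword independent of James's view needs $p\ge 1/(4(1-q))$; see Section III-A. Our attack is strictly cheaper, because it couples the competing codeword to that view.

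Yadav et al. [6] give further results on positive rates against insufficiently myopic jammers. The Gaussian analogue is studied in [7], and [8] surveys the area. We are not aware of an earlier proof of the theorems below, although we know [3], [5], [6] and [8] only through abstracts and accounts in other papers. For the omniscient channel, the known improvements on the GV bound gain a polynomial factor in code size and nothing in rate [11].

| | Baseline | This paper |
|---|---|---|
| Positive rate | $p<\max\{q,1/4\}$ | a strictly larger range, for every $q$ |
| Zero rate | $p>\frac1{4(1-q)}$ | $p>\frac14+\frac{q^2}{2(q^2+(1-q)^2)}$ |
| Threshold at $q=1/4$ | in $[1/4,\,1/3]$ | in $[0.275,\,0.3]$ |
| Achievable rate, $q\le p<1/4$ | $1-H(2p)$ | strictly more |
| Upper bound, $q<p$ | $1-H(p)$ | strictly less, uniformly in $q$ |

*Table I. Stochastic codes over $C(q,p)$.*

Section II describes the model and Section III states the results. Section IV contains the achievability proofs and Section V the converses.

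## II. Model

Bits take values $\pm1$, and vectors are multiplied coordinatewise. We identify a vector $s$ with its set of $-1$ positions, so $|s|$ is its Hamming weight. Hamming distance is $d(\cdot,\cdot)$, logarithms are binary, and $0<q,p<1/2$.

**Alice's encoder:** The message $M$ is uniform on $2^{nR}$ values. Alice draws $X\in\{\pm1\}^n$ from a distribution depending on $M$. The code is known to everyone.

**Channel from Alice to James:** James observes the output $Z$ of a $BSC(q)$ with input $X$. From $Z$ and private randomness he chooses $S$ with $|S|\le pn$.

**Channel from Alice to Bob:** Bob receives $Y=XS$.

**Successful communication:** A rate is achievable if the average error probability, maximized over James's strategies, can be made arbitrarily small. Let $C_s(q,p)$ be the supremum of achievable rates, and let $p^*(q)=\sup\{p:C_s(q,p)>0\}$.

Put $\theta=1-2q$. If a bit has mean $\mu$ and James observes $z$, its posterior mean is
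$$\hat x(\mu,z)=\frac{\mu+\theta z}{1+\theta\mu z}.$$
Averaging over the observation gives
$$\mathbb E\,\hat x=\mu,\qquad \mathbb E|\hat x|=\max\{|\mu|,\theta\}.\tag{1}$$

Let $R_2(\delta)$ be the supremal asymptotic rate of binary codes of relative distance $\delta$. We use these classical facts [12], [13].

- $R_2$ is continuous and nonincreasing, and it vanishes for $\delta\ge1/2$.
- $R_2(2p)<1-H(p)$, by the Elias–Bassalygo bound.
- Over an alphabet of size $K$, every relative distance below $1-1/K$ is attained at positive rate (GV).
- If $\rho<(1-\sqrt{1-2\delta})/2$, a binary code of relative distance $\delta$ has $O(1)$ words in any ball of radius $\rho n$ (Johnson).

## III. Our results

All our achievability results hold even if James is told the message.

### A. The zero-capacity threshold

**Theorem III.1.** *For every $q\in(0,1/2)$,*
$$\max\{q,\tfrac14\}<p^*(q)\le\bar p(q):=\frac14+\frac{q^2}{2(q^2+(1-q)^2)}.$$
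*Moreover $p^*(1/4)\ge0.275$, and as $q\to0$,*
$$\Big(\frac12-o(1)\Big)\,q^2\,\frac{\ln\ln(1/q)}{\ln(1/q)}\le p^*(q)-\frac14\le\Big(\frac12+o(1)\Big)q^2 .$$

For $\max\{q,1/4\}<p<p^*(q)$, stochastic codes thus have positive capacity while the deterministic and omniscient capacities are zero. This answers the question of [1] for every $q$.

For comparison, suppose James draws an independent uniform bit $x'$ and makes the law of $Y$ symmetric in $(x,x')$. His flip probabilities in the two cases with $x\ne x'$ must sum to $1$. For fixed $x'$, the flip probabilities for the two inputs differ by a factor of at most $(1-q)/q$. His cost is therefore at least
$$\frac1{4(1-q)}=\frac12-\frac{\theta}{2(1+\theta)},\qquad\text{whereas}\qquad \bar p(q)=\frac12-\frac{\theta}{2(1+\theta^2)}.$$

### B. Bounds on the rate

**Theorem III.2.** *For all $q\in(0,1/2)$ and $p\in(0,1/4)$, we have $C_s(q,p)>1-H(2p)$.*

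**Theorem III.3.** *For $q<p$,*
$$C_s(q,p)\le\max_{0\le e\le q}\ \min\big\{R_2(2p-2e),\ (1-2e)(1-H(p))\big\}.$$
*Consequently $\sup_{q<p}C_s(q,p)<1-H(p)$ and $\lim_{q\to0}C_s(q,p)=R_2(2p)$.*

For the first consequence, choose $e_0\in(0,p)$ with $R_2(2p-2e_0)<1-H(p)$, and treat $e\le e_0$ and $e>e_0$ separately. The second follows from $R_2(2p)\le C_s(q,p)\le R_2(2p-2q)$.

### C. A single-letter lower bound

The lower bounds in Theorem III.1 come from a general statement. Fix $\mu\in(0,1)$, let $X$ be a bit of mean $\mu$, and let $Z$ be James's observation of it.

An *attack* $\alpha$ is a channel from $Z$ to a bit $S$. With $Y=XS$, put $c(\alpha)=\mathbb ES$ and $\nu(\alpha)=\mathbb EY$. A *test* is a finite random variable $V$ jointly distributed with $X$, where $V-X-Z-S$ is a Markov chain.

A *forgery* for $(V,\alpha)$ is a tuple $(V',X',Z',S')$ such that

- $(X',Z')$ has the law of $(X,Z)$, and $X'-Z'-(V',S')$ is a Markov chain;
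- $I(V';Z')\le I(V;Z)$;
- $(V',X'S')$ has the law of $(V,Y)$.

The attack $\alpha$ *passes* $V$ if $I(V;Y)\le I(V;Z)$ or a forgery exists. The set $\mathcal P_V$ of passing attacks is closed, by compactness. It contains the attack with uniform independent $S$.

**Theorem III.4.** *Let $\mathcal V$ be a nonempty finite set of tests, and let $\mathcal P=\bigcap_{V\in\mathcal V}\mathcal P_V$. Put*
$$c_A=\max_{\alpha\in\mathcal P}c(\alpha),\qquad c_D=\max\Big\{\frac{c(\alpha)+c(\alpha')}2:\ \alpha,\alpha'\in\mathcal P,\ \nu(\alpha)+\nu(\alpha')=0\Big\}.$$
*Then $p^*(q)\ge\frac12-\frac14(c_A+c_D)$.*

## IV. Achievability proofs

### A. Proof sketch

Alice multiplies a codeword by noise drawn from a public list. The list is just long enough that James's view looks as it would under i.i.d. noise (Lemma IV.1).

To confuse two messages, James must make Bob's view alike under both. Where the two codewords disagree, this costs him almost half the positions. Where they agree, he must either destroy the true noise pattern or forge one from the other list. These are the two ways of passing a test.

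Alice does not know which competitor James will choose. In an inner code with $K$ messages she therefore guesses the competitor and tailors the noise to her guess. A correct guess has constant probability, which suffices to prevent exact confusion. Concatenation then turns this into reliable communication at a positive rate (Lemma IV.2).

### B. Two lemmas

The first lemma is a form of soft covering [14]. It plays the role of the oracle-given set of [1].

Let $V$ be a test and $\gamma>0$. Draw a list of $J=\lceil2^{L(I(V;Z)+\gamma)}\rceil$ words independently from $P_V^L$. In the *ideal* experiment a word $v$ is drawn from $P_V^L$. In the *real* experiment it is drawn uniformly from the list. In both, $x$ and $z$ are then generated from $v$ letter by letter, and up to $L$ further i.i.d. copies of $(X,Z)$ are appended. Finally James chooses $s$, of the same length as $z$, by a strategy $\sigma(s|z)$.

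**Lemma IV.1.** *Fix sets $\mathcal B(z,s)$ before the list is drawn. With probability $1-o(1)$ over the list, the probabilities of $(v,x)\in\mathcal B(z,s)$ in the two experiments differ by $o(1)$, simultaneously for all $\sigma$. The $o(1)$ terms, taken as $L\to\infty$, do not depend on the sets.*

*Proof.* Let $P$ be the ideal law, $\rho(v,z)=P(z|v)/P(z)$, and $f_{z,s}(v)=P((v,x)\in\mathcal B(z,s)\mid v,z)$. The real probability is
$$\sum_{z,s}P(z)\sigma(s|z)\,\frac1J\sum_{j=1}^J\rho(v_j,z)f_{z,s}(v_j).$$
The ideal probability is obtained by replacing the inner average by its mean. Put $b=2^{L(I(V;Z)+\gamma/2)}$.

The terms with $\rho>b$ contribute at most
$$\sum_zP(z)\frac1J\sum_j\rho(v_j,z)\mathbf 1\{\rho(v_j,z)>b\},$$
whatever $\sigma$ is. The mean of this quantity is $P(\rho>b)$, which is $o(1)$ by the law of large numbers. Markov's inequality disposes of these terms.

For fixed $(z,s)$, the remaining terms are i.i.d., lie in $[0,b]$, and have mean at most $1$. By Bernstein's inequality, their average deviates from its mean by more than $1/L$ with probability at most $2\exp(-2^{\gamma L/2}/(3L^2))$. A union bound over the at most $16^L$ pairs $(z,s)$ completes the proof. ∎

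Now let $P_1,\dots,P_K$ be distributions on $\{\pm1\}^\ell$. For a strategy $\sigma$ with *no* weight constraint, let $Q_{k,\sigma}$ be the law of $Y$ when $X\sim P_k$, and let $w_{k,\sigma}=\mathbb E|S|/\ell$.

**Lemma IV.2.** *Let $\Lambda>0$. Suppose that $Q_{k,\sigma}=Q_{k',\sigma'}$ with $k\ne k'$ always implies $w_{k,\sigma}+w_{k',\sigma'}>2\Lambda$. Then $C_s(q,p)>0$ for $p<(1-1/K)\Lambda$.*

*Proof.* Fix $k<k'$. The points $(Q_{k,\sigma}-Q_{k',\sigma'},\,w_{k,\sigma}+w_{k',\sigma'})$ form a polytope disjoint from $\{0\}\times(-\infty,2\Lambda]$. Strict separation gives a function $F(y)$ and $\beta\ge0$ with
$$\mathbb E_{k,\sigma}F-\mathbb E_{k',\sigma'}F+\beta(w_{k,\sigma}+w_{k',\sigma'})>2\beta\Lambda\qquad\text{for all }\sigma,\sigma'.$$
By compactness we may increase $\beta$ slightly, and then rescale so that $\beta=1$. After adding a constant to $F$, we have $\mathbb E_{k,\sigma}F+w_{k,\sigma}\ge\Lambda$ and $-\mathbb E_{k',\sigma'}F+w_{k',\sigma'}\ge\Lambda$ for all strategies.

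Put $F_{kk'}=F$, $F_{k'k}=-F$ and $F_{kk}=0$. For every ordered pair define
$$\varphi_{kk'}(z)=\min_s\big(\mathbb E_k[F_{kk'}(Xs)\mid Z=z]+|s|/\ell\big).$$
Then $\mathbb E_k\varphi_{kk'}(Z)\ge\Lambda$ for $k\neq k'$, and $\varphi_{kk}=0$.

Choose $\delta$ with $p/\Lambda<\delta<1-1/K$, and put $\varepsilon=(\delta\Lambda-p)/3$. Take an outer code of length $N$ over $\{1,\dots,K\}$ with relative distance $\delta$. Alice sends the word $u$ by drawing block $j$ from $P_{u_j}$, independently for each $j$. Bob outputs the word $u$ satisfying $\sum_jF_{u_ju'_j}(Y_j)>0$ for all $u'\ne u$. By antisymmetry there is at most one such word.

Let $u$ be sent, and fix $u'\ne u$. The blocks $Z_j$ are independent, and given $(Z,S)$ the blocks $X_j$ are independent with their posterior laws. Two applications of Hoeffding's inequality give
$$\sum_jF_{u_ju_j'}(Y_j)\ge\sum_j\varphi_{u_ju_j'}(Z_j)-pN-\varepsilon N\ge(\delta\Lambda-p-2\varepsilon)N>0,$$
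except with probability $2^{-\Omega(N)}$. The exponent depends only on $\varepsilon$ and the functions $F_{kk'}$. A union bound over $u'$ therefore succeeds when the outer code has a small enough positive rate. ∎

### C. Proof of Theorem III.4

Fix $\varepsilon>0$ and a power of two $K$. Call an attack *admissible* if it is within distance $\eta$ of each $\mathcal P_V$. By compactness we can choose $\eta>0$ so that:

- every admissible attack has $c\le c_A+\varepsilon$;
- any two admissible attacks with $|\nu(\alpha)+\nu(\alpha')|\le2\eta$ have $c(\alpha)+c(\alpha')\le2c_D+2\varepsilon$.

Let $\mathcal O_V$ be the compact set of attacks at distance at least $\eta$ from $\mathcal P_V$. Let $G_V^\gamma$ be the closed $\gamma$-neighbourhood of the set of laws of $(V,Y)$ that these attacks induce. Put $R_V=I(V;Z)+\gamma$. For a law $Q$ of $(V,X,Z,S)$, define
$$\Gamma(Q)=D(Q_{X|VZS}\,\|\,P_{X|Z}\mid Q_{VZS})\ \ge\ I_Q(V;X|Z,S).$$
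This is continuous in $Q$, because $P_{X|Z}>0$.

**Lemma IV.3.** *The following holds for small enough $\gamma>0$. If $Q_{V,XS}\in G_V^\gamma$, $\|Q_Z-P_Z\|\le\gamma$ and $I_Q(V;Z)\le R_V+\gamma$, then*
$$\Gamma(Q)>\big(R_V-I_Q(V;Z,S)\big)^++2\gamma .$$

*Proof.* Otherwise take a limit $Q$ of counterexamples as $\gamma\to0$. Its $(V,XS)$ marginal is induced by some $\alpha\in\mathcal O_V$. It also satisfies $Q_Z=P_Z$, $I_Q(V;Z)\le I(V;Z)$ and $\Gamma(Q)\le(I(V;Z)-I_Q(V;Z,S))^+$.

If $\Gamma(Q)=0$, then $Q$ is a forgery. If $\Gamma(Q)>0$, then
$$I(V;Z)\ge I_Q(V;Z,S)+I_Q(V;X|Z,S)\ge I_Q(V;XS)=I(V;Y).$$
In either case $\alpha$ passes $V$, a contradiction. ∎

Fix a $\gamma$ that works for all $V\in\mathcal V$.

*Code construction.* Let $\ell=2L$ be a large multiple of $K$. Let $h_1,\dots,h_K\in\{\pm1\}^\ell$ be the rows of a Hadamard matrix whose columns have been repeated equally often. Two rows $h_k,h_{k'}$ agree on a set $A_{kk'}$ and disagree on a set $D_{kk'}$, each of size $L$.

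A *label* for $k$ is a pair $(B,V)$, where $V\in\mathcal V$ and $B$ is $A_{kk'}$ or $D_{kk'}$ for some $k'\ne k$. For each $k$ and each label, independently draw a list of $\lceil2^{LR_V}\rceil$ words from $P_V^L$, indexed by $B$.

*Encoding.* To send $k$, Alice picks a uniform label and a uniform word $v$ from its list. She generates $\tilde X$ from $v$ through $P_{X|V}$ on $B$, and i.i.d. with mean $\mu$ elsewhere. She transmits $h_k\tilde X$. This defines $P_k$. When $k$ is sent, we write $\tilde Z=h_kZ$ and $\tilde Y=h_kY$.

For a label $(B,V)$ of $k$, with $B\in\{A_{kk'},D_{kk'}\}$, let $\mathcal E$ be the set of $y$ such that some word of its list has joint type with $(h_ky)_B$ in $G_V^\gamma$.

**Lemma IV.4.** *With probability $1-o(1)$ over the lists, $\max_{\sigma'}Q_{k',\sigma'}(\mathcal E)=o(1)$.*

*Proof.* The lists of $k'$ are independent of $\mathcal E$. By Lemma IV.1 we may therefore assume that $X=h_{k'}\tilde X$ with $\tilde X$ i.i.d. On $B$, the vector $h_kh_{k'}$ is a constant sign. We absorb that sign into $S$, so that $(h_kY)_B=(\tilde XS)_B$.

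We count types as in Csiszár and Narayan [15]. A random word has a prescribed joint type with a fixed sequence with probability at most $2^{-LI}$, where $I$ is the mutual information of that type. This has two consequences, each holding with probability $1-o(1)$.

1. The type of $\tilde Z_B$ is within $\gamma$ of $P_Z$, and every listed word has empirical mutual information at most $R_V+\gamma$ with $\tilde Z_B$. This follows from a union bound, the probability being over the list and $\tilde Z$.
2. For all $(z,s)$ and all types $Q$, at most $2^{L((R_V-I_Q(V;Z,S))^++\gamma)}$ listed words have joint type $Q_{VZS}$ with $(z,s)$ on $B$. By Chernoff's bound each such count fails with probability at most $2^{-2^{\gamma L}}$ for large $L$, so a union bound applies.

Given $\tilde Z$, $S$ and a listed word, $\tilde X_B$ completes them to the joint type $Q$ with probability at most $2^{-L\Gamma(Q)}$. Sum over the words and over the polynomially many types with $Q_{V,XS}\in G_V^\gamma$. By Lemma IV.3 the total is at most $2^{-\gamma L}\operatorname{poly}(L)$. ∎

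We now verify the hypothesis of Lemma IV.2. Fix lists for which Lemma IV.4 and the finitely many applications of Lemma IV.1 below all hold. Suppose $Q_{k,\sigma}=Q_{k',\sigma'}$, and let $B\in\{A_{kk'},D_{kk'}\}$. Under message $k$, let $\alpha_B$ be the empirical conditional distribution of $S$ given $\tilde Z$ on $B$.

Let $\omega$ be the probability that $\alpha_B\in\mathcal O_V$ when $\tilde X$ is i.i.d. In the ideal experiment, the pairs $(V_i,\tilde X_i)$ are independent given $(\tilde Z,S)$. Hence, with probability $1-o(1)$, the joint type of $(v,\tilde Y_B)$ is within $\gamma$ of the law induced by $\alpha_B$.

By Lemma IV.1, when Alice uses the label $(B,V)$ we have $Y\in\mathcal E$ with probability at least $\omega-o(1)$. That label has constant probability, and $Q_{k,\sigma}(\mathcal E)=Q_{k',\sigma'}(\mathcal E)=o(1)$. Therefore $\omega=o(1)$.

So for i.i.d. $\tilde X$, the following hold for both choices of $B$ with probability $1-o(1)$:

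- $\alpha_B$ is admissible;
- the average of $S$ on $B$ is within $\varepsilon$ of $c(\alpha_B)$;
- the average of $\tilde Y$ on $B$ is within $\eta$ of $\nu(\alpha_B)$.

Lemma IV.1 transfers this to every label, and hence to $P_k$. The same holds under $k'$, with attacks $\alpha'_B$.

Couple the two transmissions so that Bob receives the same word. On $D=D_{kk'}$ we have $h_k=-h_{k'}$, so $|\nu(\alpha_D)+\nu(\alpha_D')|\le2\eta$. With probability $1-o(1)$, the four averages of $S$ thus sum to at most $2c_A+2c_D+8\varepsilon$. Consequently
$$\frac{w_{k,\sigma}+w_{k',\sigma'}}2\ge\frac12-\frac{c_A+c_D}4-\varepsilon-o(1).$$
Apply Lemma IV.2 with $L$ large, and then let $\varepsilon\to0$ and $K\to\infty$. ∎

### D. Proof of the lower bounds in Theorem III.1

A forgery for the test $V=X$ gives, by (1),
$$c(\alpha)=\mathbb E[V'S'\hat x(\mu,Z')]\le\max\{\mu,\theta\}.\tag2$$

**Sparse noise.** Let $\mu=1-2r$ with $0<r\le q$, and use only the test $V=X$. Suppose that
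$$\Pr(S=-1)\le r\quad\text{implies}\quad H(X|Y)<H(X|Z).\tag3$$
Then (2) and (3) give $c_A\le\mu$. With $b=1/\hat x(\mu,1)$, every attack satisfies
$$c-b\nu=\mathbb E[S(1-b\hat x)]\le\mathbb E[1-b\hat x]=\frac{\theta(1-\mu^2)}{\mu+\theta}.$$
The right side therefore bounds $c_D$, and Theorem III.4 yields
$$p^*(q)\ge\frac14+\frac{rq\mu}{\mu+\theta}\ge\frac14+\frac{rq}2.\tag4$$

To check (3), suppose $\Pr(S=-1)\le r$. Since $P(z|X=-1)/P(z)\le1/q$, we have $\Pr(X=-1,Y=1)\le r^2/q$. Also $\Pr(Y=-1)\le2r$. Hence
$$H(X|Y)\le2r+\frac{r^2}q\log\frac{\mathrm eq}{r^2}.$$
The outcome $X=Z=-1$ alone gives $H(X|Z)\ge r(1-q)\log(q/r)$. So (3) holds whenever
$$2+\frac rq\log\frac{\mathrm eq}{r^2}<(1-q)\log\frac qr.$$
For fixed $q$ this holds for small $r$, which proves $p^*(q)>1/4$. As $q\to0$, it holds for $r=\beta q\ln\ln(1/q)/\ln(1/q)$ with any fixed $\beta\in(0,1)$. Indeed, the two sides are then $(\beta+o(1))\log\ln(1/q)$ and $(1+o(1))\log\ln(1/q)$. This proves the asymptotic lower bound.

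For $q=1/4$, take $r=0.18$, so that $H(X|Z)>0.566$. Bound $H(X|Y)$ by the log-loss of the predictor that gives $X=-1$ probability $1/2$ if $Y=-1$, and $1/11$ if $Y=1$.

Without flips this loss is below $0.293$. Flipping $X=-1$ adds less than $2.46$, and flipping $X=1$ adds less than $0.863$. Since $\Pr(X=-1|Z)\le27/68$, flips add less than $1.5$ per unit of probability. Thus $H(X|Y)<0.293+0.27<0.566$, and (4) gives $p^*(1/4)\ge0.275$.

**Dense noise.** We now prove $p^*(q)>q$ by letting $\mu\to0$ with $q$ fixed. Put $\psi(x)=1-H(\frac{1+x}2)$. We use two tests.

The first test is $X$ itself. We have $I(X;Y)\ge\psi(c)-\psi(\mu)$ and $I(X;Z)\le\psi(\theta)$. Together with (2), this shows that every passing attack has
$$c\le\theta+O(\mu^2).\tag5$$

The second test is $V\in\{0,1\}$, where $\Pr(V=1)=1/4$ and $V=1$ forces $X=-1$. A bit with mean $\nu$, and with mean $\nu-\Delta$ given $V=1$, has mutual information
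$$\Phi(\nu,\Delta)=\tfrac14\psi(\nu-\Delta)+\tfrac34\psi(\nu+\Delta/3)-\psi(\nu)$$
with $V$. In particular, $I(V;Z)=\Phi(\theta\mu,\theta(1+\mu))$.

The function $\Phi(0,\cdot)$ is even, and strictly increasing on $[0,1]$. Also $\Phi$ is convex in $\nu$, since mutual information is convex in the channel. Finally, $\psi'$ is strictly convex on $[0,1)$ with $\psi'(0)=0$, so
$$\partial_\nu\Phi(0,\Delta)=\tfrac14\big(3\psi'(\Delta/3)-\psi'(\Delta)\big)<0\qquad(0<\Delta<1).$$

Consider an attack that passes $V$ and has $\nu\le0<c$. For $Y$ we have $\Delta=(c-\mu\nu)/(1-\mu)\ge c(1+\mu)$. There are two cases.

If $I(V;Y)\le I(V;Z)$, then for a constant $\kappa_0>0$,
$$\Phi(0,c(1+\mu))\le\Phi(\nu,\Delta)\le\Phi(\theta\mu,\theta(1+\mu))=\Phi(0,\theta(1+\mu))-\kappa_0\mu+O(\mu^2).$$
Hence $c\le\theta-\Omega(\mu)$.

If there is a forgery, then $I(V';Z')\le I(V;Z)$ forces $|\mathbb E[Z'|V'=1]|\le\theta+o(1)$, by the properties of $\Phi(0,\cdot)$ and continuity. Since $|\hat x(\mu,z)|=\theta+\mu(1-\theta^2)z+O(\mu^2)$,
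$$c(1+\mu)\le|\mathbb E[Y|V=1]|\le\mathbb E\big[|\hat x(\mu,Z')|\ \big|\ V'=1\big]\le\theta+\mu\theta(1-\theta^2)+o(\mu).$$
Hence $c\le\theta-\theta^3\mu+o(\mu)$.

In each pair defining $c_D$, one attack has $\nu\le0$. Combining this with (5) gives $c_A+c_D\le2\theta-\Omega(\mu)$. For small $\mu$, Theorem III.4 yields $p^*(q)>(1-\theta)/2=q$. ∎

### E. Proof of Theorem III.2

Put $\kappa=1-4p$, $\lambda=1+4p<2$ and $\varepsilon=\kappa/20$. Let $r>0$ be small, and let $\delta=2p-\kappa r/2$. Constants in $O(\cdot)$ depend only on $p$ and $q$.

*Code construction.* Call two words *neighbours* if their distance is at most $(2p+4r)n$. There is a code $\{U_m\}$ of rate $1-H(\delta)-o(1)$ and distance at least $\delta n$ in which each word has at most $2^{O(r)n}$ neighbours. To obtain it, draw about $2^n/(8v)$ random words, where $v$ is the volume of a ball of radius $\delta n$, and delete those violating either condition. By Markov's inequality, at most a quarter are deleted on average.

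Give each message its own list as in Lemma IV.1, with $L=n$, $V=X$, $\mu=1-2r$ and $\gamma=r$. Since $I(X;Z)=O(r)$, each list has $2^{O(r)n}$ words.

*Encoding.* Alice sends $U_mN$, where $N$ is uniform in the list of $m$.

*Decoding.* Bob's candidates are the messages $m$ with $d(Y,U_m)\le(p+2r)n$. For two candidates $m,m'$, let $A$ and $D$ be the sets on which their codewords agree and disagree. Put
$$t(m,m')=d_D(Y,U_m)+\lambda\min_{N''\text{ in the list of }m}d_A(Y,U_mN''),$$
where subscripts restrict the distance to a set. Bob outputs a candidate $m$ with $t(m,m')<t(m',m)$ for all other candidates $m'$.

Let $m$ be sent, and let $\mathcal L(S)$ be the set of $m'\ne m$ with $d(U_mS,U_{m'})\le(p+4r)n$. These are neighbours of $m$. For small $r$, the Johnson bound gives $|\mathcal L(S)|=O(1)$. Let $e_i\le r/q$ be the posterior probability that $i\in N$ given $Z_i$, computed for i.i.d. noise. For small $r$, the following hold with probability $1-o(1)$.

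(a) We have $|N|\le2rn$, and $|N\cap N'|\le\varepsilon rn$ for every $N'$ in the list of a neighbour. Over the choice of lists, each of these $2^{O(r)n}$ words fails with probability at most $2^{2rn}r^{\varepsilon rn}$.

(b) For every neighbour, $\sum_{i\in A}e_i\ge r|A|-\varepsilon rn$ and $\sum_{i\in D}e_i\le r|D|+\varepsilon rn$. For i.i.d. noise, Hoeffding's inequality bounds each failure probability by $\exp(-2\varepsilon^2q^2n)$, which beats the number of neighbours.

(c) For every $m'\in\mathcal L(S)$,
$$\lambda|N\cap(A\setminus S)|-2|N\cap D|\ge\lambda\sum_{i\in A\setminus S}e_i-2\sum_{i\in D}e_i-\varepsilon rn .$$
For i.i.d. noise this is Hoeffding's inequality given $(Z,S)$, applied $O(1)$ times.

Lemma IV.1 transfers (b) and (c) to the actual list, simultaneously for all strategies. All bounds are uniform in $m$. So there are lists for which (a)–(c) fail with vanishing probability, on average over $m$, against every strategy.

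Assume (a)–(c). Then $m$ is a candidate, and every other candidate $m'$ lies in $\mathcal L(S)$. We have
$$t(m,m')\le|S\cap D|+|N\cap D|+\lambda|S\cap A|,$$
$$t(m',m)\ge|D|-|S\cap D|-|N\cap D|+\lambda\big(|N\cap(A\setminus S)|-\varepsilon rn\big).$$
Subtracting, and using (b) and (c), gives
$$t(m',m)-t(m,m')\ge|D|-2pn+\Big(2-\lambda-\frac{\lambda r}q\Big)|S\cap A|+\lambda r|A|-2r|D|-7\varepsilon rn .$$
The bracket is positive for small $r$, and $\delta n\le|D|\le(2p+4r)n$. Since $\lambda(1-2p)-4p=\kappa(1+2p)$, the right side is at least
$$rn\big(\kappa(1+2p)-\kappa/2-7\varepsilon-O(r)\big)>0.$$
Thus Bob decodes correctly, and $C_s(q,p)\ge1-H(\delta)>1-H(2p)$. ∎

## V. Converse proofs

### A. Proof sketch

Suppose James can find a vector $W$ within distance $pn$ of both the transmitted word $X$ and a competing word $X'$ that he has generated. He applies $S=X'W$, and Bob receives $XX'W$. This is symmetric in the two words, and James does not need to know $X$.

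To find $W$ symmetrically, he couples his observations under all messages, one coordinate at a time, using common uniform variables. This is the Knothe–Rosenblatt coupling. A Plotkin-type inequality for posterior means then bounds the cost.

### B. The coupling

Let $q<p$, and consider codes whose error probability tends to zero. The noise of a $BSC(q)$ is a legal attack with probability $1-o(1)$. So James recovers $M$ with probability $1-o(1)$ by running Bob's decoder on $Z$. We may therefore assume that he knows $M$.

Let $T=(T_1,\dots,T_n)$ be i.i.d. uniform on $[-1,1]$ and independent of $M$. For each message $m$, define recursively
$$\mu_i^m=\mathbb E[X_i\mid M=m,\ Z_{<i}=Z^m_{<i}],\qquad Z_i^m=\operatorname{sign}(T_i+\theta\mu_i^m),$$
with $\operatorname{sign}0=1$. Then $Z^m$ has the law of James's view given $m$. Given $T$, draw the words $X^m$ independently, each from the law of $X$ given $M=m$ and $Z=Z^m$.

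For a single $m$, the triple $(X^m,Z^m,T)$ has a second description. First draw $(X^m,Z^m)$ from the channel. Then draw each $T_i$ independently and uniformly from the interval consistent with $Z^m_{\le i}$. So James, given $(M,Z)$, can generate $T$ and all $X^{m'}$ with $m'\ne M$, and the transmitted word then plays the role of $X^M$. The second description also shows that
$$\mathbb E[X_i^m\mid T_{<i}]=\mu_i^m,\qquad\mathbb E[X_i^m\mid T_{\le i}]=g(\mu_i^m,T_i),$$
where $g(u,t)=\hat x(u,\operatorname{sign}(t+\theta u))$.

**Lemma V.1.** *Suppose that $T$ determines a collection of disjoint pairs of messages, and a vector $W$ for each pair. Let $\mathcal F$ be the event that $M$ lies in a pair $\{m,m'\}$ with $d(X^m,W)\le pn$ and $d(X^{m'},W)\le pn$. Then James can force error probability at least $\Pr(\mathcal F)/2$.*

*Proof.* If $M$ has a partner $m'$, James applies $X^{m'}W$ when this is legal. Otherwise he does nothing. On $\mathcal F$, Bob receives $X^mX^{m'}W$ whichever member of the pair was sent. Given $T$, the pair and both words, the two members are equally likely. ∎

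### C. Proof of Theorem III.3

Let $\hat X_i^m=\operatorname{sign}g(\mu_i^m,T_i)$ and $r_i^m=(1-|\mu_i^m|)/2$. By (1),
$$\Pr(\hat X_i^m\ne X_i^m)=\mathbb E\min\{r_i^m,q\}.$$
Pass to a subsequence of codes along which the average of this quantity over $i$ and $m$ tends to some $e\in[0,q]$. We bound the rate $R>0$ in two ways.

Let $q<p'<p$. The code is reliable over a $BSC(p')$, whose output $Y'$ we may realize as a degraded version of $Z$. Then
$$H(Y_i'|M,Y'_{<i})\ge H(Y'_i|M,Z_{<i})=\mathbb E\,H\big(p'+(1-2p')r_i^M\big)\ge H(p')+2(1-H(p'))\,\mathbb Er_i^M,$$
where the last step uses concavity. Fano's inequality and $p'\to p$ give $R\le(1-2e)(1-H(p))$.

Next fix a small $\varepsilon>0$, put $\delta=2p-2e-6\varepsilon$, and suppose $R>R_2(\delta)$. Given $T$, call $m$ *good* if $\mathbb E[d(X^m,\hat X^m)|T]\le(e+\varepsilon)n$. By Markov's inequality, $M$ is good with probability at least $\varepsilon$ for large $n$.

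Take a maximal collection of disjoint pairs of good messages with $d(\hat X^m,\hat X^{m'})\le\delta n$. The estimates of the remaining good messages form a code of distance greater than $\delta n$. Those messages are therefore a vanishing fraction of all messages.

For each pair, let $W$ be within $\delta n/2+1$ of both estimates. Given $T$, each of $X^m$ and $X^{m'}$ is independently within $(e+2\varepsilon)n$ of its estimate with probability at least $\varepsilon$. In that case both are within $pn$ of $W$. Lemma V.1 gives error probability at least $\varepsilon^3/2-o(1)$, a contradiction. Letting $\varepsilon\to0$ proves $R\le R_2(2p-2e)$. ∎

### D. Proof of the upper bound in Theorem III.1

Put $c_*=\theta/(1+\theta^2)$, so that $\bar p(q)=(1-c_*)/2>q$. For $t$ uniform on $[-1,1]$, let
$$k(u,v)=\tfrac12\,\mathbb E_t|g(u,t)+g(v,t)|.$$

**Lemma V.2.** *If $U,U'$ are i.i.d. in $[-1,1]$, then $\mathbb E\,k(U,U')\ge c_*$.*

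*Proof.* Let $\xi$ be the odd function with $\xi(u)=\sqrt{c_*(u-\theta)^+(1-u)}$ for $u\ge0$. It suffices to prove
$$k(u,v)\ge c_*(1+uv)+\xi(u)\xi(v),\tag6$$
since the right side has mean $c_*+c_*(\mathbb EU)^2+(\mathbb E\xi(U))^2$.

Both sides of (6) are unchanged by swapping $u$ and $v$, or by negating both. So assume $u\ge|v|$. Multiply $g(u,t)+g(v,t)$ by $1$, or by $\operatorname{sign}(t+\theta u)$, and average over $t$. This gives
$$2k\ge u+v,\qquad 2k\ge2\theta-\frac{\theta(u-v)(\theta-v)}{1-\theta v}.$$
For the second bound, note that $\operatorname{sign}(t+\theta u)$ and $\operatorname{sign}(t+\theta v)$ differ with probability $\theta(u-v)/2$, and that there $g(v,t)=\hat x(v,-1)$.

Subtract $2c_*(1+uv)$ from the two bounds, and call the results $D_1$ and $D_2$. Expansion verifies that
$$D_1=c_*\big[(u-\theta)(\theta^{-1}-v)+(v-\theta)(\theta^{-1}-u)\big],\qquad D_2=-\frac{\theta(\theta+v)}{1-\theta v}\,D_1 .$$
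We must show $\max\{D_1,D_2\}\ge2\xi(u)\xi(v)$.

- If $|v|\le\theta$, then $\xi(v)=0$ and one of $D_1,D_2$ is nonnegative.
- If $v>\theta$, then $\theta^{-1}\ge1$ and the AM–GM inequality give $D_1\ge2\xi(u)\xi(v)$.
- If $v=-w<-\theta$, then $2c_*\le1$ gives $D_1=u-w-2c_*(1-uw)\ge-2c_*(1-u)(1+w)$. Since $\theta(1+w)\le1+\theta w$ and $u\ge w$, we obtain
$$D_2\ge-2c_*(w-\theta)(1-u)\ge-2\xi(u)\xi(w)=2\xi(u)\xi(v).\qquad∎$$

Fix $p>\bar p(q)$, and choose $\varepsilon>0$ with $(1-c_*+3\varepsilon)/2\le p$. The map $u\mapsto g(u,\cdot)$ is continuous in $L^1$. So we can round each $u$ to a point $\bar u$ of a finite set $\mathcal G$ with $\mathbb E_t|g(u,t)-g(\bar u,t)|\le\varepsilon$. For $a,b\in\mathcal G$, put
$$w(a,b,t)=\operatorname{sign}(g(a,t)+g(b,t)),\qquad\pi(a,b)=\mathbb E_t[g(a,t)w(a,b,t)].$$
Then $|\pi|\le1$ and $\pi(a,b)+\pi(b,a)=2k(a,b)$.

Lemma V.2 controls only the average of the two distances to $W$, and we need each of them to be small. We obtain this by a Ramsey argument, in the manner of the generalized Plotkin bound of [16].

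**Lemma V.3.** *There is a $K$, independent of $n$, such that any $K$ sequences in $\mathcal G^n$ include two, $a$ and $b$, with*
$$\frac1n\sum_i\pi(a_i,b_i)\ge c_*-\varepsilon\qquad\text{and}\qquad\frac1n\sum_i\pi(b_i,a_i)\ge c_*-\varepsilon.$$

*Proof.* Suppose no pair works. Fix an integer $j>4|\mathcal G|/\varepsilon^2$ and order the sequences. Colour each pair by a direction in which the inequality fails, and by its fraction of agreeing coordinates rounded down to a multiple of $1/j$. For large $K$, Ramsey's theorem gives $2j$ sequences all of whose pairs have the same colour.

Let $P_i$ and $Q_i$ be the empirical distributions of coordinate $i$ among the first $j$ and the last $j$ of these sequences. Expanding the square in terms of agreement fractions gives $\frac1n\sum_i\|P_i-Q_i\|_2^2\le4/j$. Hence $\frac1n\sum_i\|P_i-Q_i\|_1<\varepsilon$.

By Lemma V.2, $\pi$ has mean at least $c_*$ under $P_i\times P_i$. So, averaged over $i$, it has mean greater than $c_*-\varepsilon$ under both $P_i\times Q_i$ and $Q_i\times P_i$. But one of these two directions fails for every pair across the halves, a contradiction. ∎

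For messages $m,m'$, define $W_i=w(\bar\mu_i^m,\bar\mu_i^{m'},T_i)$. We claim that, with probability $1-o(1)$ uniformly in the pair,
$$\frac1n\sum_iX_i^mW_i\ge\frac1n\sum_i\pi(\bar\mu_i^m,\bar\mu_i^{m'})-2\varepsilon.\tag7$$

By the second description of the coupling,
$$\mathbb E[X_i^mW_i\mid X^m,T_{<i}]=a_i+b_iX_i^m,$$
where $a_i,b_i\in[-1,1]$ are functions of $T_{<i}$. The sequences
$$X_i^mW_i-a_i-b_iX_i^m\qquad\text{and}\qquad b_i(Z_i^m-\theta X_i^m)$$
are bounded martingale differences for the filtration generated by $(X^m,T_{\le i})$. The sequence $b_i(Z_i^m-\theta\mu_i^m)$ is one for the filtration generated by $T_{\le i}$.

All three sums are $O(\sqrt n)$ in $L^2$. Since $\theta>0$, so is $\sum_i(X_i^mW_i-a_i-b_i\mu_i^m)$. Finally,
$$a_i+b_i\mu_i^m=\mathbb E[X_i^mW_i\mid T_{<i}]\ge\pi(\bar\mu_i^m,\bar\mu_i^{m'})-\varepsilon.$$
This proves (7).

Suppose the code has at least $K$ messages. Split them into groups of size $K$, leaving fewer than $K$ over. Given $T$, apply Lemma V.3 to the sequences $\bar\mu^m$ to select one pair in each group.

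Within a given group, (7) holds for all ordered pairs with probability $1-o(1)$. Both words of the selected pair are then within $(1-c_*+3\varepsilon)n/2\le pn$ of $W$. By Lemma V.1 the error probability is at least $1/(2K)-o(1)$. Hence $C_s(q,p)=0$. ∎

## VI. Conclusions

Private randomness defeats the reduction to an omniscient jammer for every $q\in(0,1/2)$. It does not recover the blind capacity for any $q<p$.

We have not determined $p^*(q)$ exactly. For small $q$, our bounds on $p^*(q)-1/4$ differ by a factor of about $\ln(1/q)/\ln\ln(1/q)$. We can neither prove nor refute that $p^*(q)=\bar p(q)$.

For $q<p<1/4$, the separation $C_s(q,p)>R_2(2p)$ follows from Theorem III.1 when $p$ is close enough to $1/4$, since $C_s(q,1/4)>0$ and $R_2(2p)\to0$. For smaller $p$ it follows from Theorem III.2 if the GV bound is tight, and is otherwise open. Theorem III.3 does not cover the boundary case $q=p$.
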